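# Symmetry in Place of Exclusion: Point Identification in a Sample Selection Model without Monotonicity or Normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without an exclusion restriction, a treatment effect under sample selection is usually either bounded or identified through a parametric model. This study shows that symmetry can identify it nonparametrically. Suppose that each potential outcome is symmetric and is observed when it passes an independent, symmetric random threshold. All of these distributions are unknown and may differ across treatment arms. If more than half of each arm is observed, then both potential outcome distributions are point identified for almost every smooth specification satisfying a tail condition. No covariate, instrument or monotone response to treatment is used. Heckman's normal model is identified within this nonparametric class whenever its response rate exceeds one half. One half is the critical value: when at most half of the units pass the threshold and there is some unrelated attrition, the identified set contains an interval. We construct a root-$n$ consistent estimator that attains the semiparametric efficiency bound.

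## 1. Introduction

Outcomes in economic data are often observed only for a self-selected group. In the absence of covariates, Heckman's (1979) model of this problem is
$$Y_i^*=\mu+\varepsilon_i,\qquad Y_i=Y_i^*\,\mathbf 1\{c_0+V_i\ge0\},$$
with $(\varepsilon_i,V_i)$ jointly normal. Normality identifies $\mu$, but researchers are reluctant to rely on it. Nonparametric methods replace it with a variable that shifts selection and not the outcome (Das et al., 2003). When no such variable is available, the usual choice is the bounds of Lee (2009).

Okamoto (2025) addresses two weaknesses of those bounds: they require treatment to move every unit's selection in the same direction, and they can be wide. He allows a prespecified share of units to violate monotonicity, and narrows the bounds by assuming that the always-takers' treated outcome is symmetric. This raises the question of how far symmetry can go. Can it remove monotonicity altogether, and can it reduce the bounds to a point?

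This article shows that it can do both when it is imposed on the outcome and on the shock that drives selection. In each arm, we assume that the observed outcome density is proportional to
$$g(y-\mu)\,F\big(\delta\pm(y-\mu)\big),$$
where $g$ is an unknown symmetric density and $F$ is an unknown symmetric distribution function. The normal model is the case in which both are Gaussian. We obtain five results.

1. When the response rate exceeds one half, $F$ is an explicit series in the observed density, given $(\mu,\delta)$. This yields the sharp identified set (Theorem 1).
2. For almost every regular pair $(g,F)$, that set is a point (Theorem 2). Exceptional pairs exist, so "almost every" cannot be dropped.
3. The normal model is never exceptional (Theorem 3). Data generated by it determine $\mu$ even for a researcher who assumes only the two symmetries.
4. Identification fails when at most half of the units pass the threshold and some attrition is unrelated to the outcome (Theorem 4).
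5. The treatment effect can be estimated efficiently at the root-$n$ rate (Theorem 5).

After a review of earlier work, Section 2 sets out the model and its identified set. Section 3 studies point identification, Section 4 treats estimation, and Section 5 concludes. Proofs are in the Appendix.

### Related Literature

The bounding approach has been extended to conditional monotonicity by Semenova (2025), and to efficient covariate adjustment without monotonicity by Semenova et al. (2026). Honoré and Hu (2020) obtain narrower bounds from linear indices and independent errors. Kim and Lee (2025) achieve point identification without exclusion by using a continuous covariate that enters selection nonlinearly.

Symmetry has been used against selection before. Powell (1986) trims symmetrically around an observed truncation point. Chen and Zhou (2010) and Chen et al. (2018) assume joint symmetry of the errors and match propensity scores across covariate values. Our threshold is unobserved and random, as in Gronau (1974) and Nelson (1977), and we use only the outcome distribution within one arm.

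The closest results concern nonignorable missing data. Miao et al. (2016) establish identification without an instrument for normal, normal mixture and $t$ mixture outcomes. Ma et al. (2013) estimate the centre of an unknown symmetric population under a parametric selection function. To our knowledge, identification has not been established when both the outcome density and the selection function are unknown.

The density above belongs to the hidden truncation family of Arnold and Beaver (2000). Wang et al. (2004) show that, if $\delta=0$ and $F$ need not be monotone, every density has such a representation about every centre. We find that $\delta>0$ behaves very differently. Series inversion under symmetry also appears in the work of Bordes et al. (2006) on mixtures; see Hunter et al. (2007) as well. Our notion of "almost every" is in the spirit of Hunt et al. (1992).

## 2. Identified Set under Symmetry

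### 2.1 Selection Model and Symmetry Assumptions

We use Lee's framework. The vectors $(Y_{1i}^*,Y_{0i}^*,S_{1i},S_{0i},D_i)$ are i.i.d., where $Y_{di}^*$ and $S_{di}\in\{0,1\}$ are the outcome and the selection indicator under treatment $d$. The data are $D_i$, $S_i=S_{D_ii}$ and $Y_i=S_iY^*_{D_ii}$.

**Assumption 2.1 (Random Assignment).** $D_i$ is independent of $(Y_{1i}^*,Y_{0i}^*,S_{1i},S_{0i})$, and $0<\mathbb P[D_i=1]<1$.

**Assumption 2.2 (Symmetric Outcome).** For each $d$, $Y_{di}^*$ has density $g_d(y-\mu_d)$, where $g_d$ is even.

**Assumption 2.3 (Symmetric Threshold).** For each $d$,
$$\mathbb P[S_{di}=1\mid Y_{di}^*=y]=\kappa_d\,F_d\big(\delta_d+\sigma_d(y-\mu_d)\big),$$
where $F_d$ is a continuous distribution function with $F_d(x)+F_d(-x)=1$, and $\kappa_d\in(0,1]$, $\sigma_d\in\{-1,1\}$ and $\delta_d\in(-\infty,\infty]$.

All of these objects are unknown. The sign $\sigma_d$ is the direction of selection, $1-\kappa_d$ is the rate of attrition unrelated to the outcome, and $\delta_d=\infty$ means that outcomes are missing at random. The dependence between $S_{1i}$ and $S_{0i}$ is unrestricted. Our target is
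$$\tau=\mu_1-\mu_0,$$
which is the population average treatment effect whenever the means exist.

**Example 1 (Reservation wages).** Let $S_{di}=B_{di}\mathbf 1\{Y_{di}^*\ge R_{di}\}$. Here $Y_{di}^*$ is a log wage offer, $R_{di}$ is a log reservation wage, and $B_{di}\in\{0,1\}$ is an availability shock. If the three are independent, and $R_{di}$ is continuous and symmetric, Assumption 2.3 holds with $\delta_d=\mu_d-\mathrm{Median}[R_{di}]$. Treatment may draw some people into work and others out of it.

**Example 2 (Heckman's model).** In the model of Section 1, let both errors have unit variance and correlation $\rho\in(-1,1)$. For $\rho\ne0$, the assumptions hold with $\kappa=1$, $\sigma=\operatorname{sign}\rho$, $\delta=c_0/|\rho|$ and $F(x)=\Phi(ax)$, where $a=|\rho|/\sqrt{1-\rho^2}$. For $\rho=0$, take $\delta=\infty$ and $\kappa=\Phi(c_0)$.

**Remark 1.** Our assumptions and Okamoto's are not nested. He restricts the always-takers' distribution and bounds their average effect. We restrict the population distribution and the selection rule, and identify the population effect. The two effects coincide if, for example, the treatment effect is constant.

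No restriction links the two arms, so we study one arm and drop its index. Let $s$ be its response rate and $p$ the density of its observed outcomes. Then
$$s\,p(y)=\kappa\,g(y-\mu)\,F\big(\delta+\sigma(y-\mu)\big).\tag{2.1}$$
We assume throughout that $p$ is continuous and positive. We call $s/\kappa$ the *pass rate*. By symmetry, it is at most one half if $\delta\le0$. Hence the observable condition $s>1/2$ implies $\delta>0$.

### 2.2 Motivation and Idea

Two symmetric functions carry about as much freedom as one unrestricted function, so (2.1) may appear to say nothing about $\mu$. To see why it does, take $\sigma=1$ and $\delta<\infty$, and put $r(t)=p(\mu-t)/p(\mu+t)$. Since $g$ cancels from this ratio, $F(\delta-t)=r(t)F(\delta+t)$. The symmetry of $F$ turns this into
$$F(x)=1-r(x+\delta)\,F(x+2\delta).\tag{2.2}$$

If $\delta<0$, this recursion runs outward from the interval $[\delta,-\delta]$, on which $F$ can be chosen freely. If $\delta>0$, it runs inward from $+\infty$, where $r$ vanishes, and no freedom is left. The resulting solution must also be symmetric. That requirement places a continuum of restrictions on the two numbers $\mu$ and $\delta$.

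### 2.3 Sharp Identified Set

For a candidate $(m,c,\sigma')\in\mathbb R\times(0,\infty)\times\{-1,1\}$ for $(\mu,\delta,\sigma)$, define
$$r(t)=\frac{p(m-\sigma't)}{p(m+\sigma't)},\qquad t_j(x)=x+(2j-1)c,$$
$$w_k(x)=\prod_{j=1}^k r\big(t_j(x)\big),\qquad A(x)=\sum_{k=0}^\infty(-1)^kw_k(x),\tag{2.3}$$
with $w_0=1$. The series converges for every $x$ if $r(t)\to0$ as $t\to\infty$.

**Theorem 1.** *Let $s>1/2$. A number $m$ belongs to the sharp identified set for $\mu$ if and only if one of the following holds.*

*(a) The density $p$ is symmetric about $m$.*

*(b) For some $c>0$ and some sign $\sigma'$, the ratio $r(t)$ tends to zero as $t\to\infty$, $A$ is a distribution function with $A(x)+A(-x)=1$, and*
$$\kappa':=s\int\frac{p(m+\sigma't)}{A(c+t)}\,dt\le1 .$$

*In case (b), the only structure with $(\mu,\delta,\sigma)=(m,c,\sigma')$ has $F=A$, $\kappa=\kappa'$ and $g(t)\propto p(m+\sigma't)/A(c+t)$.*

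The identified set for $\tau$ consists of the differences between elements of the two arms' sets.

## 3. Point Identification

### 3.1 Assumptions and Generic Identification

The following conditions make the model smooth. They also prevent the outcome's tails from being much thinner than the threshold's.

**Assumption 3.1 (Regularity).** The functions $g$ and $F$ are positive, and $\log g$ and $\log F$ have bounded, continuous second derivatives. For some $\gamma\in[1,2]$, some $C<\infty$ and all $t\ge0$,
$$|(\log g)'(t)|\le C(1+t)^{\gamma-1},\qquad C^{-1}(1+t)^{\gamma-1}\le\frac{F'(t)}{1-F(t)}\le C(1+t)^{\gamma-1}.$$

A normal threshold with a normal, logistic or Student outcome satisfies this with $\gamma=2$. A logistic threshold with a logistic or Student outcome satisfies it with $\gamma=1$.

Suppose that Assumption 3.1 holds and $0<\delta<\infty$. For every $m$, the ratio $r(t)$ then tends to zero if $\sigma'=\sigma$ and to infinity otherwise; see (A.1). Thus $\sigma$ is identified and case (a) of Theorem 1 cannot occur. Set $\sigma'=\sigma$ and $\theta=(\mu,\delta)$, and define
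$$H(u;m,c)=A(uc)+A(-uc)-1,\qquad J(u)=\nabla_{(m,c)}H(u;\theta),\qquad u\in[0,1].$$
We consider two properties.

- **(P1)** $\theta$ is the only point of $\mathbb R\times(0,\infty)$ at which $H(u;m,c)=0$ for all $u$.
- **(P2)** The two components of $J$ are linearly independent functions of $u$.

By Theorem 1, (P1) and $s>1/2$ together identify $(\mu,\delta,\sigma,\kappa,g,F)$. The competing structures need satisfy only Assumptions 2.2 and 2.3, and not Assumption 3.1. Property (P2) is the rank condition for estimation.

To define "almost every", fix any pair $(g_0,F_0)$ satisfying Assumption 3.1. Take even functions $e_j$ and odd functions $h_j$, all $C^2$ with compact support, such that
$$\sum_j\|e_j\|_{C^2}<\infty,\qquad\sum_j\|h_j/F_0\|_{C^2}<\infty,\qquad\sum_j|h_j'|\le F_0'/2 .$$
We require these sequences to be *rich*. That is, every even (odd) $C^1$ function with compact support is a $C^1$ limit of linear combinations of the $e_j$ (the $h_j$) supported in a common compact set. Rescaling countable dense families gives such sequences, and they can be made arbitrarily small. Put
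$$g_\lambda\propto g_0\exp\Big(\sum_j\lambda_je_j\Big),\qquad F_\eta=F_0+\sum_j\eta_jh_j,$$
and give $\lambda,\eta\in[-1,1]^{\mathbb N}$ independent uniform coordinates. All these pairs satisfy Assumption 3.1 with common constants.

**Theorem 2.** *Fix $\mu$, $\sigma$ and $\delta\in(0,\infty)$.*

*(i) For almost every $(\lambda,\eta)$, the model with $(g_\lambda,F_\eta)$ has properties (P1) and (P2). If $s>1/2$, its whole structure is point identified.*

*(ii) For every $\eta$ and almost every $\lambda$, the centre $\mu$ is point identified if $s>1/2$.*

Applied to both arms, part (i) identifies $\tau$ and all quantile treatment effects. The condition $s>1/2$ serves only to exclude structures with $\delta\le0$. It can be replaced by prior knowledge that the pass rate exceeds one half.

**Example 3 (An exception).** Let $\chi(y)=\cosh(y/2)$, and let $\Lambda(y)=e^{y/2}/\{2\chi(y)\}$ be the logistic distribution function. Consider
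$$p(y)\propto\frac{e^{y/2}}{\chi(y)\chi(y-2)\chi(y-6)}\propto\frac{\Lambda(y)}{\chi(y-2)\chi(y-6)}\propto\frac{\Lambda(y-2)}{\chi(y)\chi(y-6)}.$$
The two representations have $(\mu,\delta)=(4,4)$ and $(\mu,\delta)=(3,1)$. Both satisfy Assumption 3.1 and have pass rates above one half. For any $s$ between one half and the smaller pass rate, they are observationally equivalent.

### 3.2 The Normal Model

A generic result does not settle any particular specification. The most important one can be settled directly.

**Theorem 3.** *Suppose that the data come from Heckman's normal model with $\rho\in(-1,1)$ and a response rate above one half. Then $\mu$ and $g$ are point identified among all structures satisfying Assumptions 2.2 and 2.3. If $\rho\neq0$, properties (P1) and (P2) hold.*

The proof continues $A$ into the complex plane. There, each zero of $\Phi$ threatens to create an infinite chain of poles, and only the true parameter avoids all of these chains.

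### 3.3 Failure at and below One Half

**Theorem 4.** *Suppose that Assumption 3.1 holds, $\delta\le0$ and $\kappa<1$. Then the identified set for $\mu$ contains an open interval around the true value.*

Under Assumption 3.1, $\delta\le0$ holds exactly when the pass rate is at most one half. Theorem 4 covers every regular pair $(g,F)$, including the normal pair. Together, Theorems 2 and 4 locate the boundary of nonparametric identification at a pass rate of one half.

## 4. Estimation and Inference

Let $Y_1,\dots,Y_N$ be the observed outcomes in one arm. Define
$$a_j(x)=\sum_{k\ge j}(-1)^kw_k(x)=(-1)^jw_j(x)A(x+2jc).$$
With all quantities evaluated at $\theta$, put
$$\varsigma^2(u)=\sum_{x\in\{u\delta,-u\delta\}}\ \sum_{j\ge1}a_j(x)^2\left\{\frac1{p(\mu-t_j(x))}+\frac1{p(\mu+t_j(x))}\right\},$$
$$\mathcal I=\delta\int_0^1\frac{J(u)J(u)^\top}{\varsigma^2(u)}\,du .$$

Let $\hat p$ be the kernel density estimator with an even, compactly supported $C^2$ density as kernel and bandwidth $N^{-3/10}$. Let $k_N=\lceil(\log N)^\beta\rceil$, where $1/(\gamma+1)<\beta<1/\gamma$. Choose the sign $\hat\sigma$ so that $\hat p(\hat\sigma k_N)\ge\hat p(-\hat\sigma k_N)$. Form $\hat H$ by substituting $\hat p$ and $\hat\sigma$ in (2.3) and stopping the series at $k_N$. Given a compact set $\Theta\subset\mathbb R\times(0,\infty)$, the preliminary estimator is
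$$\hat\theta\in\arg\min_{(m,c)\in\Theta}\int_0^1\Big(\int_0^u\hat H(v;m,c)\,dv\Big)^2du .$$
The same substitution, evaluated at $\hat\theta$, gives $\hat J$, $\hat\varsigma^2$ and $\hat{\mathcal I}$.

The final estimator takes one Newton step, using an auxiliary sample as in Bickel (1982). Apply the procedure above to the first $\lfloor N/\log N\rfloor$ observations to obtain the weight $\hat\omega=\hat J/\hat\varsigma^2$. Compute everything else from the remaining observations, and set
$$\tilde\theta=\hat\theta-\Big(\int_0^1\hat\omega\hat J^\top du\Big)^{-1}\int_0^1\hat\omega(u)\hat H(u;\hat\theta)\,du .$$

**Theorem 5.** *Suppose that Assumption 3.1, (P1) and (P2) hold, and that $\theta$ lies in the interior of $\Theta$. Then*
$$\sqrt N(\tilde\theta-\theta)\to_d\mathcal N(0,\mathcal I^{-1}),\qquad\hat{\mathcal I}\to_p\mathcal I .$$
*The matrix $\mathcal I$ is the efficient information for $\theta$ in the model for $p$ with $g$ and $F$ unknown, and $\tilde\theta$ has the efficient influence function.*

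Given the assignment and selection indicators, the two arms' observed outcomes are independent i.i.d. samples. This gives the following.

**Corollary 1.** *If Assumptions 2.1–2.3 and the conditions of Theorem 5 hold in both arms, then $\tilde\tau=\tilde\mu_1-\tilde\mu_0$ satisfies*
$$\sqrt n(\tilde\tau-\tau)\to_d\mathcal N\Big(0,\ \sum_{d\in\{0,1\}}\frac{[\mathcal I_d^{-1}]_{11}}{\mathbb P[S_i=1,D_i=d]}\Big).$$

The plug-in Wald interval is therefore asymptotically valid. This guarantee is pointwise in the data distribution. Theorem 5 shows that the information is positive, but it may be small, and we have not studied finite-sample performance.

## 5. Conclusion

Symmetry of the outcome and of an independent selection threshold can do the work usually assigned to normality or to an exclusion restriction. When most units respond, it generically identifies the population treatment effect without monotonicity and permits efficient root-$n$ estimation. When most units fail to pass the threshold, the effect is in general only partially identified. The assumptions are substantive, but Theorem 1 gives a continuum of restrictions against which they can be checked. Inference that is uniformly valid near the exceptional specifications, or as $\delta$ approaches zero, remains open.

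## References

Arnold, B. C. and Beaver, R. J. (2000). Hidden truncation models. *Sankhyā A*, 62:23–35.

Bickel, P. J. (1982). On adaptive estimation. *Annals of Statistics*, 10:647–671.

Bordes, L., Mottelet, S., and Vandekerkhove, P. (2006). Semiparametric estimation of a two-component mixture model. *Annals of Statistics*, 34:1204–1232.

Chen, S. and Zhou, Y. (2010). Semiparametric and nonparametric estimation of sample selection models under symmetry. *Journal of Econometrics*, 157:143–150.

Chen, S., Zhou, Y., and Ji, Y. (2018). Nonparametric identification and estimation of sample selection models under symmetry. *Journal of Econometrics*, 202:148–160.

Das, M., Newey, W. K., and Vella, F. (2003). Nonparametric estimation of sample selection models. *Review of Economic Studies*, 70:33–58.

DLMF. *NIST Digital Library of Mathematical Functions*, Chapter 7.

Fettis, H. E., Caslin, J. C., and Cramer, K. R. (1973). Complex zeros of the error function and of the complementary error function. *Mathematics of Computation*, 27:401–407.

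Gronau, R. (1974). Wage comparisons: A selectivity bias. *Journal of Political Economy*, 82:1119–1143.

Heckman, J. J. (1979). Sample selection bias as a specification error. *Econometrica*, 47:153–161.

Honoré, B. E. and Hu, L. (2020). Selection without exclusion. *Econometrica*, 88:1007–1029.

Hunt, B. R., Sauer, T., and Yorke, J. A. (1992). Prevalence: A translation-invariant "almost every" on infinite-dimensional spaces. *Bulletin of the American Mathematical Society*, 27:217–238.

Hunter, D. R., Wang, S., and Hettmansperger, T. P. (2007). Inference for mixtures of symmetric distributions. *Annals of Statistics*, 35:224–251.

Kim, D. and Lee, Y. J. (2025). Point-identifying semiparametric sample selection models with no excluded variable. cemmap working paper CWP07/25.

Lee, D. S. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. *Review of Economic Studies*, 76:1071–1102.

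Ma, Y., Kim, M., and Genton, M. G. (2013). Semiparametric efficient and robust estimation of an unknown symmetric population under arbitrary sample selection bias. *Journal of the American Statistical Association*, 108:1090–1104.

Miao, W., Ding, P., and Geng, Z. (2016). Identifiability of normal and normal mixture models with nonignorable missing data. *Journal of the American Statistical Association*, 111:1673–1683.

Nelson, F. D. (1977). Censored regression models with unobserved, stochastic censoring thresholds. *Journal of Econometrics*, 6:309–327.

Okamoto, Y. (2025). Robustify and tighten the Lee bounds: A sample selection model under stochastic monotonicity and symmetry assumptions. *The Econometrics Journal*, doi:10.1093/ectj/utaf001.

Powell, J. L. (1986). Symmetrically trimmed least squares estimation for Tobit models. *Econometrica*, 54:1435–1460.

Semenova, V. (2025). Generalized Lee bounds. *Journal of Econometrics*.

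Semenova, V., Khandamiryan, G., and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Wang, J., Boyer, J., and Genton, M. G. (2004). A skew-symmetric representation of multivariate distributions. *Statistica Sinica*, 14:1259–1270.

## Appendix: Proofs of Theorems

### Proof of Theorem 1

Consider a structure that satisfies (2.1) with $(\mu,\delta,\sigma)=(m,c,\sigma')$. Since $s>1/2$, we have $c>0$. If $c=\infty$, then (a) holds.

Otherwise, the evenness of $g$ gives $F(c-t)=r(t)F(c+t)$ for almost every $t$, and by continuity for every $t$. Thus $r(t)\to0$ and $F(x)=1-r(x+c)F(x+2c)$. Iterating,
$$F(x)=\sum_{k<K}(-1)^kw_k(x)+(-1)^Kw_K(x)F(x+2Kc).$$
The last term tends to zero, so $F=A$. Equation (2.1) then determines $g$ and $\kappa$, which proves (b) and the uniqueness claim.

Conversely, under (a) take $g=p(m+\cdot)$, $\kappa=s$ and $\delta=\infty$. Under (b), the series satisfies $A(x)=1-r(x+c)A(x+2c)$. Its symmetry gives
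$$A(c-t)=1-A(t-c)=r(t)A(c+t).$$
Since $A(c+t)\ge1/2$ for $t\ge0$, the function $A$ is positive, and $p(m+\sigma't)/A(c+t)$ is even. Normalising it gives a structure that satisfies (2.1). $\square$

### Preliminaries

From now on we reflect and translate the outcome so that $\sigma=1$ and $\mu=0$. The constant $C$ may change from line to line.

Under Assumption 3.1, for $m$ in a compact set and $t\ge0$,
$$\log r(t)=\log\frac{g(t-m)}{g(t+m)}+\log\frac{F(\delta+m-t)}{F(\delta+m+t)}\le C(1+t)^{\gamma-1}-t^\gamma/C .$$
Consequently,
$$r(t)\le Ce^{-t^\gamma/C},\qquad|(\log p)'(y)|\le C(1+|y|)^{\gamma-1},\qquad p(y)\ge e^{-C(1+|y|^\gamma)}.\tag{A.1}$$
Uniformly for $(m,c)$ in a compact subset of $\mathbb R\times(0,\infty)$ and $|x|\le c$, it follows that
$$w_k(x)\le Ce^{-k^{\gamma+1}/C},\qquad|\nabla_{(x,m,c)}\log w_k(x)|\le Ck^{\gamma+1}.\tag{A.2}$$
These bounds justify the termwise differentiations below and make the derivatives continuous. They are uniform in $(\lambda,\eta)$.

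Perturb $\log p$ in a direction $v$ of at most polynomial growth. Exchanging sums shows that the derivative of $A(x)$ is
$$\dot A_v(x)=\sum_{j\ge1}a_j(x)\big\{v(m-t_j(x))-v(m+t_j(x))\big\}.$$
The derivative of $A(x)+A(-x)-1$ is therefore
$$\nu_x(v):=\dot A_v(x)+\dot A_v(-x).$$
We regard $\nu_x$ as a finite signed measure, and record three facts for $0<x<c$.

- The measure $\nu_x$ is odd about $m$.
- Its atoms lie at the distinct points $m\pm t_j(x)$ and $m\pm t_j(-x)$. Different values of $x$ give disjoint sets of such points.
- The masses are nonzero for large $j$, because $A(x+2jc)\to1$.

At $(m,c)=\theta$ we have $A=F$. The measure $\nu_x$ then depends only on $F$, and
$$\nu_x\{-\delta\pm x\}=-F(\pm x).\tag{A.3}$$
Let $q(y)=F'(\delta+y)/F(\delta+y)$. We have
$$J(u)=\big(\nu_{u\delta}((\log p)'),\ -\nu_{u\delta}(q)\big)^\top.\tag{A.4}$$
The first entry follows by differentiating $r$ in $m$. For the second, note that $H(u;0,c)=0$ when the density is proportional to $g(y)F(c+y)$, and differentiate this identity in $c$. Since $(\log p)'=g'/g+q$, property (P2) holds if and only if $\nu_x(g'/g)$ and $\nu_x(q)$ are linearly independent functions of $x\in(0,\delta)$.

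### Proof of Theorem 2

We use a standard transversality argument.

**Lemma 1.** *Let $O\subset\mathbb R^k$ be open, where $k=0$ is allowed. Let $G:[-1,1]^{\mathbb N}\times O\to\mathbb R^{k+1}$ be continuous, with a continuous partial derivative in each coordinate. For almost every $\xi\in[-1,1]^{\mathbb N}$, there is no $o\in O$ at which $G(\xi,o)=0$ and the vectors $\partial G/\partial\xi_j$ span $\mathbb R^{k+1}$.*

*Proof.* For a set $I$ of $k+1$ indices, consider the points at which $G=0$ and $\partial G/\partial\xi_I$ is nonsingular. This set is a countable union of compact sets, so its projection onto $\xi$ is measurable.

Fix the coordinates outside $I$ and discard the boundary of the cube. By the implicit function theorem, the remaining values of $\xi_I$ lie in countably many $C^1$ images of open subsets of $\mathbb R^k$. These images are null in $\mathbb R^{k+1}$. Apply Fubini's theorem and take the union over $I$. $\square$

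**Step 1: a wrong centre.** Let $G=(H(i/4;m,c))_{i=1,2,3}$. Fix any $(\lambda,\eta)$ and any $(m,c)\ne\theta$. We show that the derivatives of $G$ in $(\lambda,\eta)$ span $\mathbb R^3$. Let $\nu$ be a nontrivial linear combination of $\nu_{c/4}$, $\nu_{c/2}$ and $\nu_{3c/4}$. It is a nonzero finite measure that is odd about $m$. We must show that it does not annihilate all the perturbations.

Suppose that $m\ne0$ and $\nu(e_j)=0$ for all $j$. By richness, $\nu$ is also odd about $0$. It is then invariant under translation by $2m$, which is impossible for a nonzero finite measure. Hence the derivatives in $\lambda$ alone span $\mathbb R^3$. Lemma 1 on $\{m\ne0\}$, with $\eta$ fixed, and Theorem 1 prove part (ii).

**Step 2: the correct centre and a wrong $c$.** Let $m=0$ and $c\neq\delta$. Here $r(t)=F(\delta-t)/F(\delta+t)$ is decreasing, and $-\log r(t)\asymp t^\gamma$ for $t\ge1$. Put $L(t)=\int_0^t\log r$, so that $-L(t)\asymp t^{\gamma+1}$. Comparing sums with integrals in the formula for $a_j$ gives
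$$\log|\nu\{t\}|=\frac{L(t)}{2c}+O(t^\gamma)\tag{A.5}$$
as $t\to\infty$ through the atoms of $\nu$.

The derivative of $\log p$ in $\eta_j$ is $h_j(\delta+y)/F(\delta+y)$, up to a constant. If $\nu$ annihilates all of these, then $\nu(dy)/F(\delta+y)$ is even about $-\delta$. Because $\nu$ is odd about $0$, this yields
$$\nu\{t+2\delta\}=-\nu\{t\}\,\frac{F(-\delta-t)}{F(\delta+t)}=-\nu\{t\}\,r(t+2\delta)\,\frac{F(t+3\delta)}{F(t+\delta)} .$$
Start at a positive atom and iterate. The last factors telescope, and we obtain an unbounded sequence of atoms along which $\log|\nu\{t\}|=L(t)/(2\delta)+O(t^\gamma)$. This contradicts (A.5).

Steps 1 and 2 and Lemma 1, with $O=\{(m,c)\ne\theta\}$, prove (P1) almost surely.

**Step 3: the rank condition.** Let $x_1=\delta/3$ and $x_2=2\delta/3$, and evaluate $\nu_x$ at $\theta$. The number $\nu_{x_1}(q)$ depends only on the values of $F$ and $F'$ on the discrete set $\pm x_1+2\delta\mathbb Z$.

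Take an odd, compactly supported $h$ that vanishes on this set, with $h'(\pm x_1)=1$ and $h'=0$ at its other points. Perturbing $F$ by $h$ leaves $\nu_{x_1}$ unchanged. By (A.3), the derivative of $\nu_{x_1}(q)$ in this direction is $-2$. By richness, $\partial\nu_{x_1}(q)/\partial\eta_j\ne0$ for some $j$. Lemma 1 with $k=0$ shows that $\nu_{x_1}(q)\ne0$ almost surely.

Next consider the determinant
$$\Delta=\nu_{x_1}(q)\,\nu_{x_2}(g'/g)-\nu_{x_2}(q)\,\nu_{x_1}(g'/g).$$
Take an even, compactly supported $e$ with $e'(\delta-x_2)=1$, and with $e'=0$ at all atoms of the two measures other than $\pm(\delta-x_2)$. Perturbing $\log g$ by $e$ changes $\Delta$ at the rate $2F(x_2)\nu_{x_1}(q)$, which is almost surely nonzero. Richness and Lemma 1 give $\Delta\ne0$ almost surely. This proves (P2). $\square$

### Proof of Theorem 3

Rescale the outcome so that $g$ is the standard normal density $\phi$.

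Suppose first that $\rho=0$. Case (a) of Theorem 1 gives $m=0$ and $g=\phi$. In case (b), $r(t)=e^{2\sigma'mt}$ with $\sigma'm<0$. Put $Q=e^{2\sigma'mc}\in(0,1)$. Jacobi's triple product gives
$$2A(0)-1=\sum_{k\in\mathbb Z}(-1)^kQ^{k^2}=\prod_{k\ge1}(1-Q^{2k})(1-Q^{2k-1})^2>0 .$$
Hence case (b) cannot occur.

Now let $\rho\ne0$. Then $F(x)=\Phi(ax)$ with $a>0$, and $\delta>0$. It suffices to prove (P1) and (P2). With $b=m+\delta$,
$$r(t)=e^{2mt}F(b-t)/F(b+t).$$

We use two classical facts. First, by DLMF §7.12(i),
$$\Phi(-w)=\phi(w)\,w^{-1}\{1+O(|w|^{-2})\}$$
uniformly as $w\to\infty$ in $|\arg w|\le\pi/2$. Second, by Fettis et al. (1973) and DLMF §7.13(ii), the zeros of $F$ are conjugate pairs $z_n,\bar z_n$ with
$$z_n=\frac{\sqrt2}{a}\big\{\zeta_n-l_n+\mathrm i(\zeta_n+l_n)\big\}+O(\zeta_n^{-3}\log^2\zeta_n),$$
where $\zeta_n=\sqrt{(n-1/8)\pi}$ and $l_n=\log(2\sqrt{2\pi}\,\zeta_n)/(4\zeta_n)$.

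The real and imaginary parts of $z_n$ thus tend to infinity, with increments that are eventually positive and tend to zero. It follows that infinitely many $z_n$ are the only zero on their horizontal line and satisfy $\operatorname{Re}z_n\notin b+c\mathbb Z$. Call these zeros *good*.

At a zero $z=z_n$ we have $F(-z)=1$. The first fact then gives, uniformly for real $t$ bounded below,
$$F(-z-t)=e^{-a^2(tz+t^2/2)}\frac{z}{z+t}\{1+O(|z|^{-2})\},\qquad F'(z)=a^2z+O(|z|^{-1}).\tag{A.6}$$

For an entire function $G$ that grows at most polynomially in horizontal strips, define
$$W(x)=\sum_{k\ge0}(-1)^kw_k(x)G(x+2kc).$$
In any horizontal strip, $r(t)\to0$ as $\operatorname{Re}t\to\infty$. Therefore $W$ is analytic far enough to the right in each strip. The recursion
$$W(x)=G(x)-r(x+c)W(x+2c)\tag{A.7}$$
extends it meromorphically to $\mathbb C$.

**Lemma 2.** *If $W(x)+W(-x)$ is entire, then $W(z-b+c)=0$ at every good zero $z$.*

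*Proof.* Work on the horizontal line through $z$. The function $W$ has no poles far to the right on any horizontal line. By hypothesis, it therefore has none far to the left.

On our line, $r(x+c)$ has exactly one pole, $x_0=z-b-c$, and exactly one zero, $x_1=b-c-\bar z$. Their difference $2(\operatorname{Re}z-b)$ is not in $2c\mathbb Z$. By (A.7) and downward induction, $W$ is analytic at $x_0+2jc$ for all $j\ge1$.

If $W(x_0+2c)\ne0$, then (A.7) produces a pole at $x_0$, and then at $x_0-2jc$ for every $j\ge1$. This is a contradiction. $\square$

**Property (P1).** Suppose that $H(\cdot\,;m,c)=0$. By the identity theorem, $A(x)+A(-x)=1$ on $\mathbb C$. Lemma 2 with $G=1$ gives, at every good zero $z$,
$$\sum_{k\ge0}(-1)^k\prod_{j=1}^kR_j=0,\qquad R_j=r(z-b+2jc).\tag{A.8}$$
Put $T_j=2(jc-b)$, so that $R_j=e^{2m(z-b+2jc)}F(-z-T_j)/F(z+2jc)$. By (A.6), uniformly in $j\geq1$,
$$R_j=C_j\,e^{\alpha_jz}\frac{z}{z+T_j}\{1+O(|z|^{-2})\},$$
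where
$$\alpha_j=2m-a^2T_j,\qquad C_j=e^{2m(2jc-b)-a^2T_j^2/2}.$$
The constants $C_j$ are bounded, and the exponents $\alpha_j$ decrease in steps of $2a^2c$.

Let $z\to\infty$ through good zeros. If no $\alpha_j$ is zero, the term of (A.8) whose index is the number of positive $\alpha_j$ dominates the sum of all other terms. This is impossible, so $\alpha_K=0$ for some $K\ge1$.

Write $E=e^{-2a^2c\operatorname{Re}z}$. Then $|R_{K+i}|\asymp E^i$ for each fixed $i$. Dividing (A.8) by its term of index $K-1$ gives
$$1-R_K+R_KR_{K+1}-\frac{\mathbf 1\{K\ge2\}}{R_{K-1}}=O(E^3).\tag{A.9}$$
In particular, $R_K=1+O(E)$. Since $R_K=C_K\{1-T_K/z+O(|z|^{-2})\}$, we must have $C_K=1$ and $T_K=0$. Together with $\alpha_K=0$, this gives $m=0$ and $c=\delta/K$.

Suppose that $K\ge2$. Then $R_K=1/F(z+2\delta)=1+O(E^K)$, and (A.9) gives $R_{K+1}-1/R_{K-1}=O(E^2)$. Hence $R_{K+1}R_{K-1}\to1$. However, $T_{K\pm1}=\pm2c$ and $\alpha_{K+1}+\alpha_{K-1}=0$, so this product tends to $e^{-4a^2c^2}\ne1$. Therefore $K=1$ and $(m,c)=\theta$.

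**Property (P2).** Take $(m,c)=\theta$. Suppose that $\nu_x(v)=0$ for all $x\in(0,\delta)$, where $v(y)=\beta_1y+\beta_2q(y)$. We must show that $\beta_1=\beta_2=0$.

Differentiating the recursion for $A$, and using $r(x+\delta)=F(-x)/F(x+2\delta)$, gives
$$\dot A_v(x)=-F(-x)\{v(-x-\delta)-v(x+\delta)\}-r(x+\delta)\dot A_v(x+2\delta).$$
Substituting $v$ shows that $W=\dot A_v-\beta_2F'$ satisfies (A.7) on the real line, with
$$G(x)=2\beta_1(x+\delta)F(-x)-2\beta_2F'(x).$$
This $W$ vanishes at $+\infty$, so it equals the series defined above. Moreover, $W(x)+W(-x)=-2\beta_2F'(x)$ on $(0,\delta)$, and hence on $\mathbb C$.

By Lemma 2, $W(z)=0$ at every good zero. By (A.6), the terms of $W(z)$ with $k\ge1$ sum to $O(|z|E)=o(1)$. Thus
$$G(z)=2(\beta_1-a^2\beta_2)z+2\beta_1\delta+O(|z|^{-1})\to0 .$$
This forces $\beta_1=a^2\beta_2$ and $\beta_1=0$. $\square$

### Proof of Theorem 4

Write $\ell=-\delta\ge0$. Let
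$$r_m(t)=\frac{p(m-t)}{p(m+t)},\qquad b_m(t)=-(\log r_m)'(t)=(\log p)'(m-t)+(\log p)'(m+t).$$
For $t\ge0$, we have $b_0(t)\ge F'(t+\ell)/\{1-F(t+\ell)\}\ge1/C$. Because $(\log p)''$ is bounded, $|b_m-b_0|\le C|m|$. Hence there is an $\epsilon>0$ such that, for all small $|m|$ and all $t\ge0$,
$$\epsilon\le b_m(t)\le C(1+t),\qquad r_m(t)\le e^{-\epsilon t}.$$

If $\ell=0$, set $F_m=1/(1+r_m)$. This is a symmetric, increasing distribution function.

If $\ell>0$, set $F_m=F$ on $[-\ell,\ell]$, define
$$F_m(x+2\ell)=1-r_m(x+\ell)F_m(x),\qquad x\ge-\ell,$$
and extend by $F_m(-x)=1-F_m(x)$. The definitions agree at $\ell$ because $r_m(0)=1$. Thus $F_m$ is continuous and takes values in $(0,1)$. It tends to one at $+\infty$ uniformly in $m$, and it equals $F$ when $m=0$.

We check that $F_m$ is increasing. Off the lattice $\ell+2\ell\mathbb Z$,
$$F_m'(x+2\ell)=r_m(x+\ell)\big\{b_m(x+\ell)F_m(x)-F_m'(x)\big\}.$$
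The bounds on $r_m$ and $b_m$ show by induction that $F_m'$ is uniformly bounded, and then that $F_m'(x)\to0$ as $x\to\infty$, uniformly in small $m$. The expression in braces is therefore positive for all $x\ge X$, where $X$ does not depend on $m$. On $[-\ell,X+2\ell]$, only finitely many steps of the recursion are involved, so $F_m'\to F'>0$ uniformly as $m\to0$. Hence $F_m$ is increasing for small $|m|$.

In both cases, $F_m(\delta-t)=r_m(t)F_m(\delta+t)$. Thus $p(m+t)/F_m(\delta+t)$ is even. Its normalising constant gives
$$\kappa_m=2s\int_0^\infty\frac{p(m+t)}{F_m(\delta+t)}\,dt .$$
The denominator is at least $F(\delta)$ and converges pointwise to $F(\delta+t)$, while $p(m+\cdot)\to p$ in $L^1$. Hence $\kappa_m\to\kappa<1$. Every sufficiently small $m$ is therefore the centre of a structure that satisfies (2.1). $\square$

### Proof of Theorem 5

We first note that $p$, $p'$ and $p''$ are bounded. Let $f=\log p$, so that $|f''|\le C$. Moving from $y$ in the direction in which $f$ increases gives
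$$1\ge p(y)\int_0^1e^{-Ct^2/2}dt,\qquad\sup f\ge f(y)+\frac{f'(y)^2}{2C}.$$
The first inequality bounds $p$, and the second then bounds $pf'^2$. The claim follows. Integration by parts gives $\int pf'^2<\infty$. Also $\int pq^2<\infty$, because $F'^2/F$ is bounded.

**Step 1: uniform convergence.** All points at which $\hat H$ evaluates $\hat p$ lie in a window $|y|\le Ck_N$. On this window, Bernstein's inequality on a grid and the usual bias bounds give
$$\sup|\hat p-p|=O_p(N^{-7/20}\sqrt{\log N}),\qquad\sup|\hat p'-p'|=O_p(N^{-1/20}\sqrt{\log N}).$$
Since $\beta\gamma<1$, (A.1) gives $p\ge N^{-o(1)}$ there. Hence $v=\log\hat p-\log p$ satisfies
$$\sup|v|=O_p(N^{-1/3}),\qquad\sup|v'|=O_p(N^{-1/30})$$
on the window. Since $p(-k_N)/p(k_N)\to0$, we have $\hat\sigma=\sigma$ with probability tending to one. On that event,
$$\hat w_k=w_k\exp\sum_{j\le k}\{v(m-t_j)-v(m+t_j)\}.$$
By (A.2), $\hat H$ and its gradient converge in probability to $H$ and its gradient, uniformly on $[0,1]\times\Theta$.

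**Step 2: linearisation.** Expand the exponential at $\theta$, and replace $v$ by $(\hat p-p)/p$. The total error is $O_p(\sup v^2)=O_p(N^{-2/3})$. Restoring the terms with $k>k_N$ costs at most
$$C\big(1+\sup_{\mathbb R}\hat p\big)\sum_{k>k_N}k\,e^{-k^{\gamma+1}/C+Ck^\gamma}.$$
This is smaller than any power of $N$, because $\beta(\gamma+1)>1$ and $\sup\hat p\le CN^{3/10}$. Therefore, uniformly in $u$,
$$\hat H(u;\theta)=\nu_{u\delta}\big((\hat p-p)/p\big)+o_p(N^{-1/2}).\tag{A.10}$$

Almost every $y$ is an atom of $\nu_{u\delta}$ for exactly one $u=u(y)\in(0,1)$. For a function $\omega$ on $[0,1]$, define
$$\psi_\omega(y)=\frac{\omega(u(y))\,\nu_{u(y)\delta}\{y\}}{\delta\,p(y)} .$$
For bounded $\omega$, (A.1) and (A.2) bound both $\sup|\psi_\omega|$ and $\int|\psi_\omega|$ by $C\sup|\omega|$. A change of variables gives
$$\int_0^1\omega\,\nu_{u\delta}\Big(\frac{\hat p-p}{p}\Big)du=\int\psi_\omega(\hat p-p),\tag{A.11}$$
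$$\mathbb E\psi_\omega(Y)=0,\qquad\mathbb E\psi_\omega(Y)^2=\frac1\delta\int_0^1\omega^2\varsigma^2du .$$

The quantity (A.11) has mean $O(N^{-3/5}\sup|\omega|)$, and its variance is at most $C\sup\omega^2/N$. Hence
$$\mathbb E\Big[\Big(\int\psi_\omega(\hat p-p)\Big)^2\Big]\le\frac{C\sup\omega^2}{N}.\tag{A.12}$$
For fixed $\omega$, the kernel smoothing of $\psi_\omega$ converges to $\psi_\omega$ in $L^2$. Thus (A.11) equals $N^{-1}\sum_i\psi_\omega(Y_i)+o_p(N^{-1/2})$.

**Step 3: the preliminary estimator.** Step 1, (P1) and compactness give $\hat\theta\to_p\theta$. Write $\hat M(u;m,c)=\int_0^u\hat H(v;m,c)\,dv$. By (A.10), (A.12) with $\omega=\mathbf 1_{[0,u]}$, and Fubini's theorem,
$$\|\hat M(\cdot\,;\hat\theta)\|_{L^2}\le\|\hat M(\cdot\,;\theta)\|_{L^2}=O_p(N^{-1/2}).$$
By Step 1, uniformly in $u$,
$$\hat M(u;\hat\theta)-\hat M(u;\theta)=\Big(\int_0^uJ+o_p(1)\Big)^\top(\hat\theta-\theta).$$
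The components of $\int_0^uJ$ are linearly independent by (P2). Therefore $\hat\theta-\theta=O_p(N^{-1/2})$.

**Step 4: the Newton step.** The function $\varsigma^2$ is continuous, and it is bounded away from zero by (A.3). With probability tending to one, the $j$th terms of $\hat\varsigma^2$ are dominated by $Ce^{-j^{\gamma+1}/C+Cj^\gamma}$. Step 1 then gives $\hat{\mathcal I}\to_p\mathcal I$, and $\hat\omega\to_p\omega_*:=J/\varsigma^2$ uniformly.

The weight $\hat\omega$ is independent of the main sample. Applying (A.12) conditionally to $\hat\omega-\omega_*$ shows that $\hat\omega$ may be replaced by $\omega_*$ at a cost of $o_p(N^{-1/2})$. Expanding $\hat H(u;\hat\theta)$ about $\theta$, and using $\int\omega_*J^\top du=\mathcal I/\delta$, we obtain
$$\tilde\theta-\theta=\frac1N\sum_i\mathcal I^{-1}\big\{-\delta\,\psi_{\omega_*}(Y_i)\big\}+o_p(N^{-1/2}).$$
The vector in braces has mean zero and covariance $\mathcal I$. This proves the limit law.

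**Step 5: efficiency.** The nuisance tangent space is the closed span of the centred scores $e(y)$ and $h(\delta+y)/F(\delta+y)$, where $e$ is even, $h$ is odd, and both are smooth with compact support. A mean-zero $\psi\in L^2(p)$ is orthogonal to this space exactly when two relations hold: $\psi p$ is odd about $0$, and $\psi p/F(\delta+\cdot)$ is even about $-\delta$.

The two reflections carry almost every point into $(-\delta,0)$. Hence such a $\psi$ is determined by its restriction to that interval. Every $\psi_\omega$ satisfies both relations, because $H(u;\theta)$ remains zero along the nuisance perturbations. By (A.3), the restriction of $\psi_\omega$ to $(-\delta,0)$ can be chosen freely. The orthogonal complement of the nuisance tangent space is therefore
$$\Big\{\psi_\omega:\int_0^1\omega^2\varsigma^2du<\infty\Big\}.$$

The score for $\theta$ is the centred version of $(-(\log p)',\,q)^\top$. By (A.4), its covariance with $\psi_\omega$ is $-\int\omega J\,du$. This is also the covariance of $-\delta\psi_{\omega_*}$ with $\psi_\omega$. Thus $-\delta\psi_{\omega_*}$ is the efficient score, and its covariance is $\mathcal I$. Step 4 shows that $\tilde\theta$ has the efficient influence function. $\square$
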